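\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\sthom}{\operatorname{\underline{Hom}}\nolimits}
\newcommand{\Top}{\operatorname{top}\nolimits}
\newcommand{\Soc}{\operatorname{soc}\nolimits}
\newcommand{\rank}{\operatorname{rank}\nolimits}
\newcommand{\Char}{\operatorname{char}\nolimits}
\newcommand{\ra}{\mathfrak{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Syzygies of the simple module]{Syzygies of the simple module over
two-generator quantum complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Bergh, Erdmann and
Jorgensen which characterizes the syzygies of the simple module over a
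two-generator quantum complete intersection in terms of constant Jordan type.
The proof works over every field, and needs the Jordan type of only one of the
generators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For an elementary abelian $p$-group and an algebraically closed field of
characteristic $p$, every indecomposable module of constant stable Jordan type
$[1]$ or $[p-1]$ is a syzygy of the trivial module. Indeed, Carlson, Friedlander
and Pevtsova showed in \cite[Theorem 5.6]{CFP} that such a module is
endotrivial, and the endotrivial modules had been classified by Dade in
\cite{Dade}. Carlson treated the groups of rank two in \cite{Carlson}, and a
homotopy theoretic proof of Dade's theorem is given in \cite{Mathew}.

Bergh, Erdmann and Jorgensen carried the notion of constant Jordan type over to
the quantum complete intersections of \cite{BEH}, where one has no tensor
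product of modules to work with. Their classification theorem
\cite[Theorem 4.9]{BEJ} concerns the algebras with two generators $x$ and $y$,
each nilpotent of order $n$. It says that an indecomposable nonprojective module
is a syzygy of the simple module if and only if it has constant stable Jordan
type $[1]$ or $[n-1]$, has a one-dimensional stable endomorphism ring, and is
invariant under two specific automorphisms. Their proof revolves around an
auxiliary ``rank property.'' To find a syzygy with this property, they show that
the Betti numbers are eventually strictly increasing. This step uses finite
generation over Hochschild cohomology, the comparison of rank varieties with
complexity, and an infinite ground field. The property is then carried down the
resolution, with one argument for each of the two Jordan types.

In this note we prove the theorem by linear algebra, without the rank property
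and without cohomology or varieties. We look at a free module of least rank in
the minimal complete resolution, and show directly that one of the two syzygies
next to it is simple. The ground field may be arbitrary, and constant Jordan
type may be replaced by the weaker assumption that $x$ has exactly one
nonprojective Jordan block.

Two ideas are taken from \cite[Section 4]{BEJ}, whose arguments are in turn
adapted from \cite{Carlson}. One is to factor multiplication by $x$ and by $y$
through the projective cover, and the other is to compare the top and the socle
of a module $M$ by way of $x^{n-1}M$. They appear, with proofs, as
Lemmas \ref{lem:lift} and \ref{lem:count}. The proof in \cite{BEJ} also ends by
minimizing a Betti number, but only among syzygies with the rank property. What
is new here is the pair of Propositions \ref{prop:alternative} and
\ref{prop:simple}, which let us minimize over all syzygies and finish in one
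step.

\section{Jordan types and syzygies}\label{sec:jordan}

Fix a field $k$ and an integer $n \ge 2$. Put $n'=n$ if $\Char k = 0$, and
$n' = n/\gcd(n,\Char k)$ otherwise. As in \cite{BEJ}, we take a primitive $n'$th
root of unity $q \in k$ and form the algebra
$$A = k \langle x,y \rangle / \left( x^n, xy-qyx, y^n \right).$$
It is local and selfinjective, and the monomials $x^iy^j$ with $0 \le i,j < n$
are a basis. Modules are finitely generated left modules. If $\ra$ is the
radical of $A$ and $M$ is a module, then $\ra M = xM+yM$, the top of $M$ is
$\Top M = M/\ra M$, and the socle $\Soc M$ consists of the elements annihilated
by both $x$ and $y$.

Every nonzero linear form $u = \lambda_1x+\lambda_2y$ satisfies $u^n=0$, by
\cite[Lemma 2.3]{BEH}. The elements $u^iy^j$ with $0 \le i,j<n$ are a basis of
$A$ if $\lambda_1 \ne 0$, and the elements $u^ix^j$ are if $\lambda_2 \ne 0$.
Hence the subalgebra $k[u]$ is a truncated polynomial ring of dimension $n$,
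over which $A$ is free. In a free $k[u]$-module, the kernel of $u$ is the image
of $u^{n-1}$, and the kernel of $u^{n-1}$ is the image of $u$.

\begin{definition}
Let $1 \le r \le n-1$. An $A$-module has \emph{stable Jordan type $[r]$ with
respect to $u$} if its restriction to $k[u]$ is the direct sum of $k[u]/(u^r)$
and a free module. It has \emph{constant stable Jordan type $[r]$} if this holds
for every nonzero linear form $u$.
\end{definition}

For an automorphism $\theta$ of $A$, we write ${_{\theta}M}$ for the space $M$
with the action $a \cdot m = \theta(a)m$. We call $\theta$ \emph{homogeneous} if
it takes $x$ and $y$ to linear forms. Two such automorphisms $\psi$ and $\phi$
are given by
$$\psi(x)=x, \quad \psi(y)=q^{-1}y, \qquad \phi(x)=qx, \quad \phi(y)=y.$$
They satisfy $x\psi(a)=ax$ and $y\phi(a)=ay$ for all $a \in A$.

We shall use some standard properties of the syzygy operator $\Omega_A$. Since
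$A$ is selfinjective, it is an autoequivalence of the stable module category,
and it permutes the isomorphism classes of indecomposable nonprojective modules.
Let $M$ be such a module, with projective cover
$$0 \to \Omega_A^1(M) \hookrightarrow P \xrightarrow{d} M \to 0.$$
Twisting this sequence gives a projective cover of ${_{\theta}M}$, so $\Omega_A$
and its inverse commute with twists. On restricting the sequence to $k[u]$, over
which $P$ is free, we see that $M$ has stable Jordan type $[r]$ with respect to
$u$ if and only if $\Omega_A^1(M)$ has type $[n-r]$. Finally, $P$ is an
injective envelope of $\Omega_A^1(M)$, and so
\begin{equation*}\label{eq:rank}
\dim_k \Soc \Omega_A^1(M) = \rank P = \dim_k \Top M. \tag{$\dagger$}
\end{equation*}

\section{The classification theorem}\label{sec:classification}

We begin by naming the modules to which the argument applies.

\begin{definition}
An indecomposable nonprojective $A$-module $M$ is \emph{admissible} if its
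stable endomorphism ring $\sthom_A(M,M)$ is one-dimensional, if
${_{\psi}M} \simeq M \simeq {_{\phi}M}$, and if $M$ has stable Jordan type $[r]$
with respect to $x$ for some $1 \le r \le n-1$.
\end{definition}

By the properties just recalled, if $M$ is admissible then so is $\Omega_A^i(M)$
for every $i \in \mathbb{Z}$. The first two conditions in the definition enter
only through the following lemma, an elementwise form of
\cite[Lemma 4.4(1)]{BEJ}.

\begin{lemma}\label{lem:lift}
Let $M$ be admissible, with projective cover $d \colon P \to M$. Given $m \in M$
and $w \in \{x,y\}$, there is an element $p \in P$ such that $d(p)=wm$, and such
that every monomial which annihilates $m$ also annihilates $p$.
\end{lemma}

\begin{proof}
Put $\theta=\psi$ if $w=x$, and $\theta=\phi$ if $w=y$. Multiplication by $w$ is
a homomorphism $\mu \colon {_{\theta}M} \to M$, and it is not bijective since
$w$ is nilpotent. The endomorphism ring of $M$ is local, and the endomorphisms
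which factor through a projective module form an ideal of codimension one. This
ideal therefore contains every noninvertible endomorphism. As
${_{\theta}M} \simeq M$, the map $\mu$ factors through a projective module, and
so $\mu = d \circ h$ for some homomorphism $h \colon {_{\theta}M} \to P$. Take
$p=h(m)$. If $v$ is a monomial with $vm=0$, then $vp = h(\theta(v)m)=0$, because
$\theta(v)$ is a scalar multiple of $v$.
\end{proof}

For any $A$-module $M$, put $K(M) = \{ m \in M \mid x^{n-1}m=0 \}$ and
$$t(M) = \dim_k \frac{K(M)+\ra M}{\ra M}, \qquad
s(M) = \dim_k \frac{\Soc M}{\Soc M \cap x^{n-1}M}.$$
These two numbers account for the difference in size between the top and the
socle; compare the proof of \cite[Proposition 4.1]{BEJ}.

\begin{lemma}\label{lem:count}
Every $A$-module $M$ satisfies
$$\dim_k \Top M - t(M) = \dim_k \Soc M - s(M).$$
\end{lemma}

\begin{proof}
Consider $y$ as a linear operator on $x^{n-1}M$. Since $x$ annihilates this
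space, the kernel of the operator is $\Soc M \cap x^{n-1}M$. Its image is
$x^{n-1}yM = x^{n-1}\ra M$, so its cokernel is isomorphic to $M/(K(M)+\ra M)$.
The kernel and the cokernel have the same dimension.
\end{proof}

We now apply Lemma \ref{lem:lift} twice, once for each generator. Lifting
multiplication by $y$ links a module with its first syzygy.

\begin{proposition}\label{prop:alternative}
If $M$ is admissible and $t(M)=0$, then $s(\Omega_A^1(M))>0$.
\end{proposition}

\begin{proof}
As $M$ is not free over $k[x]$, the space $K(M)$ properly contains $xM$. By
assumption it lies in $xM+yM$, so there is an element $b \in M$ with
$x^{n-1}yb=0$ and $yb \notin xM$. Lemma \ref{lem:lift} provides $p \in P$ with
$d(p)=yb$ and $x^{n-1}yp=0$. Then $x^{n-1}p$ is sent to zero by each of $x$, $y$
and $d$, and so it belongs to $\Soc \Omega_A^1(M)$.

Suppose that $x^{n-1}p = x^{n-1}v$ for some $v \in \Omega_A^1(M)$. Then
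$p-v \in xP$, and $yb = d(p-v)$ lies in $xM$, contrary to the choice of $b$.
Thus $x^{n-1}p \notin x^{n-1}\Omega_A^1(M)$.
\end{proof}

Lifting multiplication by $x$ gives a test for the simple module.

\begin{proposition}\label{prop:simple}
If $M$ is admissible, $s(M)>0$ and $t(M)>0$, then $M \simeq k$.
\end{proposition}

\begin{proof}
Over $k[x]$, write $M = k[x]a_0 \oplus F$, where $k[x]a_0$ has dimension $r$
with $1 \le r \le n-1$, and $F$ is free. Since $s(M)>0$, we can choose
$z \in \Soc M$ outside $x^{n-1}M$. As $xz=0$, it has the form
$\alpha x^{r-1}a_0+x^{n-1}f$ with $f \in F$ and $\alpha \in k$, and here
$\alpha \ne 0$. The element $a = \alpha a_0+x^{n-r}f$ then satisfies
$$x^{r-1}a = z \qquad \text{and} \qquad K(M) = ka_0+xM = ka+xM.$$
Since $t(M)>0$, it follows that $a \notin \ra M$.

Suppose that $r \ge 2$. The monomials $x^r$ and $x^{r-1}y$ annihilate $a$, so by
Lemma \ref{lem:lift} they annihilate an element $p \in P$ with $d(p)=xa$. From
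$x^rp=0$ we get $p=xp'$ for some $p' \in P$, and from $x^{r-1}yp=0$ we then get
$x^ryp'=0$. Now $x^ry$ is nonzero in $A$, so no coordinate of $p'$ in the free
module $P$ is a unit; that is, $p' \in \ra P$. Moreover, $x$ annihilates
$a-d(p')$. All the Jordan blocks of $x$ on $M$ have size at least two, and
therefore $a-d(p') \in xM$. This puts $a$ in $\ra M$, a contradiction.

Hence $r=1$, and $a=z$ lies in the socle of $M$ but not in its radical. Any
maximal submodule avoiding $a$ is a complement to the submodule $ka$. As $M$ is
indecomposable, we conclude that $M=ka \simeq k$.
\end{proof}

We are ready for the main result. For an infinite field, the equivalence of the
first three conditions is \cite[Theorem 4.9]{BEJ}.

\begin{theorem}\label{thm:main}
Let $k$ be any field, and $M$ an indecomposable nonprojective $A$-module. Then
the following are equivalent:

(1) $M$ is isomorphic to $\Omega_A^i(k)$ for some $i \in \mathbb{Z}$;

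(2) $\dim_k \sthom_A(M,M)=1$, the module $M$ is of constant stable Jordan type
$[1]$ or $[n-1]$, and ${_{\theta}M} \simeq M$ for all homogeneous automorphisms
$\theta$ of $A$;

(3) $\dim_k \sthom_A(M,M)=1$, the module $M$ is of constant stable Jordan type
$[1]$ or $[n-1]$, and ${_{\psi}M} \simeq M \simeq {_{\phi}M}$;

(4) $M$ is admissible.
\end{theorem}

\begin{proof}
The module $k$ has a one-dimensional stable endomorphism ring, has constant
stable Jordan type $[1]$, and is isomorphic to all its twists. By the properties
of $\Omega_A$ recalled in Section \ref{sec:jordan}, condition (1) therefore
implies (2). Clearly (2) implies (3), and (3) implies (4).

Suppose that $M$ is admissible. Among the modules $\Omega_A^j(M)$ with
$j \in \mathbb{Z}$, all of which are admissible, let $N$ be one whose top has
the least dimension, and put $L=\Omega_A^1(N)$. By \eqref{eq:rank} and the
choice of $N$,
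\begin{align*}
\dim_k \Soc N &= \dim_k \Top \Omega_A^{-1}(N) \ge \dim_k \Top N, \\
\dim_k \Soc L &= \dim_k \Top N \le \dim_k \Top L.
\end{align*}
Lemma \ref{lem:count} turns these inequalities into $s(N) \ge t(N)$ and
$t(L) \ge s(L)$. If $t(N)>0$, then $N \simeq k$ by
Proposition \ref{prop:simple}. If $t(N)=0$, then $s(L)>0$ by
Proposition \ref{prop:alternative}, and so $L \simeq k$ by
Proposition \ref{prop:simple}. In either case (1) holds.
\end{proof}

\begin{remark}
The proof that (4) implies (1) uses no property of $q$ except that it is
nonzero. It is also unchanged if the relation $y^n$ is replaced by $y^l$ for any
$l \ge 2$. In particular, it applies to the group algebra in characteristic $p$
of a product of two nontrivial cyclic $p$-groups, where $q=1$. An indecomposable
endotrivial module for such a group is admissible: both the module and its
restriction to the first factor have one-dimensional stable endomorphism rings,
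and so the restriction has exactly one nonprojective indecomposable summand.
This recovers the theorem of Dade \cite{Dade} for these groups.
\end{remark}

\end{document}
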